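\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,mathrsfs,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zeven}{\mathbb{Z}^2_{\mathrm{even}}}
\newcommand{\tf}{\mathtt{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\gep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
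\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title[A short proof for 2D polymers with critical correlations]{A short proof of the free energy asymptotics for\\ 2D directed polymers with critical spatial correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Cottini recently found the high-temperature asymptotics of the free energy of the planar directed polymer in a Gaussian environment whose spatial covariance is summable or decays like $(\log|x|)^a/|x|^2$, $a>-1$. They also located the phase transition of the diffusively averaged partition functions. We give a short proof of both theorems. The change of measure is replaced by optional stopping: by hypercontractivity, a power $p<2$ of a suitable seminorm of the endpoint measure is an exponentially growing submartingale, and this prevents the total mass from staying of order one. The second moment estimates, including the Bessel constant, are derived directly from the local limit theorem.
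\end{abstract}

\maketitle

\section{Introduction and main results}

A directed polymer is a random walk whose paths are reweighted by a random space-time potential. The model goes back to Huse and Henley~\cite{HH85}, and~\cite{Com17} is a general reference. This note concerns dimension two, where the effect of a weak potential appears only on time scales that exceed every power of the temperature.

Let $(S_n)_{n\ge0}$ be the simple random walk on $\Z^2$, with law $\bP_x$ when $S_0=x$. The environment is a field $(\omega(n,x))_{n\geq1,x\in\Z^2}$ of standard Gaussian variables, with law $\PP$. At inverse temperature $\beta>0$, the normalized partition functions are
\[
W_N^\beta(x)\coloneqq\bE_x\Big[\exp\Big(\sum_{n=1}^N\big(\beta\omega(n,S_n)-\tfrac12\beta^2\big)\Big)\Big],\qquad W_N^\beta\coloneqq W_N^\beta(0).
\]

\subsection{The free energy at high temperature}

All our environments are stationary and independent in time. The ratio $W^\beta_{n+m}/W^\beta_n$ is then a convex combination of shifted copies of $W^\beta_m$, with weights independent of these copies. By concavity of the logarithm, $\EE\log W_N^\beta$ is superadditive, and the \emph{free energy} is
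\begin{equation}\label{eq:F}
\tf(\beta)\coloneqq\lim_{N\to\infty}\frac1N\EE\log W_N^\beta=\sup_{N\ge1}\frac1N\EE\log W_N^\beta .
\end{equation}

\subsubsection{Independent disorder}

For an i.i.d.\ environment, Lacoin~\cite{Lac10} proved that $\tf(\beta)<0$ for all $\beta>0$. Berger and Lacoin~\cite{BL17} then showed that $\beta^2\log|\tf(\beta)|\to-\pi$ as $\beta\downarrow0$. In this case $\tf(\beta)$ is now known up to a constant factor~\cite{BCT25,BN26}.

\subsubsection{Correlated disorder}

We work in the following setting, where $\Zeven$ is the set of points of $\Z^2$ whose coordinates have an even sum.

\begin{assumption}\label{ass:h}
The field $\omega$ is centered Gaussian, and $\EE[\omega(n,x)\omega(m,y)]=h(x-y)\ind_{\{n=m\}}$ with $h\ge0$ and $h(0)=1$. One of the following two conditions holds:
\begin{gather}
\Sigma_h\coloneqq\sum_{x\in\Zeven}h(x)<\infty,\tag{Sum}\label{sum}\\
h(x)\sim\frac{(\log|x|)^a}{|x|^2}\quad\text{as }|x|\to\infty,\quad\text{for some }a>-1.\tag{Log}\label{log}
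\end{gather}
\end{assumption}

For pure power decay, the order of $\log|\tf(\beta)|$ was predicted by Lacoin~\cite{Lac11}, and it was established for the Brownian polymer by Cao, Rang and Wu~\cite{CRW26a}. The sharp statement is the main theorem of Berger and Cottini~\cite{BC26}. Our purpose is to give a simpler proof of it.

\begin{theorem}[\cite{BC26}]\label{thm:F}
Under Assumption~\ref{ass:h}, as $\beta\downarrow0$,
\[
\tf(\beta)=\begin{cases}
-\exp\big(-(1+o(1))\,\sC_h\,\beta^{-2}\big)&\text{under \eqref{sum}},\\[2pt]
-\exp\big(-(1+o(1))\,\sC_a\,\beta^{-2/(a+2)}\big)&\text{under \eqref{log}}.
\end{cases}
\]
Here $\sC_h\coloneqq\pi/\Sigma_h$ and $\sC_a\coloneqq\big((a+2)2^{(a-1)/2}z_a\big)^{2/(a+2)}$, where $z_a$ is the first positive zero of the Bessel function
\[
J_\alpha(z)\coloneqq\sum_{n\ge0}\frac{(-1)^n}{n!\,\Gamma(n+\alpha+1)}\Big(\frac z2\Big)^{2n+\alpha},\qquad\alpha\coloneqq-\frac1{a+2}.
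\]
\end{theorem}

In~\cite{BC26} it is also assumed that $h=h_0*h_0$ for some $h_0\ge0$. We do not need this.

\subsection{Intermediate disorder}

To treat both cases at once, set $a\coloneqq-1$ and $\sC\coloneqq\sC_h$ under~\eqref{sum}, and $\sC\coloneqq\sC_a$ under~\eqref{log}. We say that a family of pairs $(N,\beta)$ with $N\to\infty$ has \emph{intensity} $\kappa\in(0,\infty)$ if
\begin{equation}\label{eq:intensity}
\beta^2\Big(\frac{\log N}{\sC}\Big)^{a+2}\longrightarrow\kappa .
\end{equation}
In that case $\beta^2\log N=O(1)$ and $1/\beta=N^{o(1)}$. Moreover, for fixed $r,\gamma>0$, the pairs $(N^\gamma,r\beta)$ have intensity $r^2\gamma^{a+2}\kappa$. The scaling in~\cite{BC26} corresponds to $\kappa=(\hat\beta/\hat\beta_c)^2$ in the notation of that paper.

The second moment of $W_N^\beta$ has a transition at $\kappa=1$, see~\cite{CSZ17} for i.i.d.\ disorder and~\cite{CCD25} for~\eqref{log}. The second theorem of~\cite{BC26} says that the same is true of the averages
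\[
W_N^\beta(\varphi)\coloneqq\int_{\R^2}\varphi(z)\,W_N^\beta\big([z\sqrt N]\big)\dd z,
\]
where $[\,\cdot\,]$ denotes the nearest point of $\Zeven$. Our argument proves this as well.

\begin{theorem}[\cite{BC26}]\label{thm:transition}
Under Assumption~\ref{ass:h}, let $(N,\beta)$ have intensity $\kappa$ and let $\varphi\in C_c(\R^2)$. Then $W_N^\beta(\varphi)$ converges in probability to $\int\varphi$ if $\kappa<1$, and to $0$ if $\kappa>1$.
\end{theorem}

\subsection{Further comments}

\subsubsection{On the proof}

The hard part of both theorems is to show that the partition function is small when $\kappa>1$, even after averaging over the starting point. In~\cite[Sections~4--6]{BC26} this is done by a change of measure, in the line of~\cite{Lac10,BL17,BCT25,BTZ26}. One builds a statistic from a truncated chaos expansion, estimates its mean and variance under the size-biased law, and bounds truncated second moments using~\cite{CCD25}.

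Section~\ref{sec:key} replaces these steps by the following argument. Let $u_n$ be the unnormalized endpoint measure. We construct a seminorm, bounded by a constant times the total mass, such that $\|u_n\|^2$ grows in conditional mean at rate $1/M$, where $M=N^\gamma\ll N$. As $\kappa>1$, this can be done at a slightly smaller value of $\beta$. Hypercontractivity turns the margin in $\beta$ into a margin in the exponent: $\|u_n\|^p$ grows at a comparable rate for some $p<2$.

If the mass stays of order one within distance $\sqrt N$ of the origin, then $\|u_n\|\gtrsim\sqrt{M/N}$, up to logarithms. The drift accumulated by time $N$ is then at least of order $(N/M)^{1-p/2}\gg1$, again up to logarithms. Optional stopping shows that this is unlikely.

Apart from textbook facts, we use only the local limit theorem and the hypercontractive inequalities of Nelson and Borell. No result of~\cite{BC26,BCT25,CCD25} is needed.

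\subsubsection{Origin of the ingredients}

Quadratic forms of the endpoint measure, with a Green function as kernel, were used by Carmona and Hu~\cite{CH06} to prove localization. They reappear in the work of Junk and Lacoin~\cite{JL24}, and in unnormalized form in the appendix of~\cite{Ovl26}. The role of $p<2$ is the planar counterpart of Junk's result~\cite{Jun22} that, in dimension $d\ge3$, weak disorder forces bounded moments of all orders below $1+2/d$. Stopping the partition function at a high level is also a standard device in those works. Junk used a noise operator and hypercontractivity to compare different temperatures in~\cite{Jun21,Jun23}, and~\cite{BC26} uses Nelson's inequality to bound a third moment. What seems to be new is the submartingale of Lemma~\ref{lem:growth}, and its use in place of a change of measure.

The passage from a finite-volume estimate to the free energy is the usual coarse-graining~\cite{CV06,Lac10,BCT25}, which we reprove in a few lines. For the lower bound, Borell's inequality replaces the concentration argument of~\cite{BL17,BC26}. One could also use the sharper bound $\EE\log W_N^\beta\ge-\frac12\log\EE[(W_N^\beta)^2]$, which follows from the Gaussian convexity inequality in Liu and Xie~\cite{LX26}. The limiting integral operator of Section~\ref{sec:second} and its link with Bessel functions were found by Cosco, Cottini and Donadini~\cite{CCD25}. The spectrum of a symmetrized form of our operator $K$ is analyzed in much greater detail in~\cite{CRW26b}. We only need two test functions.

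\subsubsection{What the method does not give}

The argument uses that the environment is Gaussian, and it needs some room in $\kappa$. It does not recover the up-to-constant bounds of~\cite{BCT25,BN26}. It also says nothing about $\kappa=1$, where Cao, Rang and Wu~\cite{CRW26b} obtain the Stochastic Heat Flow under~\eqref{log}, in a suitable window.

\section{Some preliminaries: hypercontractivity and two replicas}

Throughout, Assumption~\ref{ass:h} is in force and asymptotic statements are for $N$ large. The constants $c,C>0$ may depend on $h$ and on fixed parameters such as $\kappa$, but not on $N$, $\beta$ or the starting law.

\subsection{The endpoint measure}

Let $P$ be the transition operator of the walk, and let $\cF_n$ be generated by the environment up to time $n$. Given a finitely supported probability $f$ on $\Z^2$, define
\begin{equation}\label{eq:u}
u_0\coloneqq f,\qquad u_{n+1}(x)\coloneqq \e^{\beta\omega(n+1,x)-\beta^2/2}\,Pu_n(x).
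\end{equation}
Write $u_n(B)\coloneqq\sum_{x\in B}u_n(x)$, so that $\EE[u_n(B)]=\bP_f(S_n\in B)$. The total mass
\[
W_n^\beta(f)\coloneqq u_n(\Z^2)=\sum_xf(x)W_n^\beta(x)
\]
is a positive martingale with mean one.

\subsection{Hypercontractivity}

Let $X$ be a centered finite-dimensional Gaussian vector. For $r\in(0,1)$, the Mehler operator is $T_r\Psi(\xi)\coloneqq\EE[\Psi(r\xi+\sqrt{1-r^2}\,X)]$.

\begin{theoremalpha}[Nelson~\cite{Nel73}, Borell~\cite{Bor82}]
If $\Psi\geq0$ and $\EE[\Psi(X)]<\infty$, then
\begin{align}
\EE\big[T_r\Psi(X)^2\big]^{1/2}&\le\EE\big[\Psi(X)^{1+r^2}\big]^{1/(1+r^2)},\label{eq:nelson}\\
\exp\EE\big[\log T_r\Psi(X)\big]&\ge\EE\big[\Psi(X)^{1-r^2}\big]^{1/(1-r^2)}.\label{eq:borell}
\end{align}
\end{theoremalpha}

Inequality~\eqref{eq:borell} is the limit $q\downarrow0$ of Borell's inequality $\|T_r\Psi\|_{L^q}\ge\|\Psi\|_{L^p}$, which holds for $0<q\le p<1$ and $r^2\le(1-p)/(1-q)$.

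On a coordinate of variance one, $T_r$ maps $\e^{\beta\xi-\beta^2/2}$ to $\e^{r\beta\xi-r^2\beta^2/2}$. By independence in time, it follows that $T_rW_N^\beta=W_N^{r\beta}$.

\subsection{The two-replica operator}

The difference of two independent walks has transition operator $P^2$. Thus, for finitely supported $u$ and bounded $H$,
\begin{equation}\label{eq:difference}
\sum_{x,y}Pu(x)Pu(y)H(x-y)=\sum_{x,y}u(x)u(y)\,P^2H(x-y).
\end{equation}
For real $N\ge2$, let
\[
g_N(x)\coloneqq\sum_{n\ge1}\e^{-n/N}\bP_0(S_{2n}=x),\qquad s_N(x)\coloneqq1\wedge\frac{\log(1+|x|^2)}{\log N}.
\]
Then $\sum_xg_N(x)\le N$, and
\begin{equation}\label{eq:green}
g_N(x)=\frac{\log N}{\pi}\big(1-s_N(x)\big)+O(1)\qquad\text{uniformly in }x\in\Zeven .
\end{equation}
Indeed, the local limit theorem~\cite[Thm.~1.2.1]{Law96} gives $\bP_0(S_{2n}=x)=\frac1{\pi n}\e^{-|x|^2/(2n)}+O(n^{-2})$ uniformly on $\Zeven$. The terms with $n\le1+|x|^2$ or $n>N$ contribute $O(1)$ to $g_N(x)$. In the remaining terms, replacing both exponentials by $1$ costs at most $\sum(\frac1N+\frac{|x|^2}{2n^2})=O(1)$.

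Functions on $\Zeven$ are extended by zero to $\Z^2$. We write $\ind$ and $\delta_0$ for the indicators of $\Zeven$ and of $\{0\}$. On bounded functions on $\Zeven$, define the order-preserving operator $K=K_{N,\beta}$ by
\begin{equation}\label{eq:K}
K\psi\coloneqq\beta^2\sum_{n\ge1}\e^{-n/N}P^{2n}(h\psi)=\beta^2\,g_N*(h\psi).
\end{equation}
The next statement, proved in Section~\ref{sec:second}, contains all we need about second moments.

\begin{proposition}\label{prop:K}
Let $(N,\beta)$ have intensity $\kappa$, with $N$ not necessarily an integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $K\ind\le C(1-s_N)+o(1)$, uniformly on $\Zeven$.
\item If $\kappa<1$, there is $\theta<1$ such that, for $N$ large, $K^j\ind\le C\theta^j$ for all $j\ge0$.
\item If $\kappa>1$, then for every large $N$ we have $K^j\delta_0(0)\to\infty$ as $j\to\infty$.
\end{enumerate}
\end{proposition}

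\section{Proof of the main theorems}

\subsection{The super-critical estimate and what it implies}

Let $\cM_1(L)$ be the set of probabilities on $\{x\in\Z^2:|x|\le L\}$. The following estimate is also the key step of~\cite{BC26}. We prove it in Section~\ref{sec:key}.

\begin{theorem}\label{thm:key}
If $(N,\beta)$ has intensity $\kappa>1$, then for every fixed $R>0$,
\[
\sup_{f\in\cM_1(R\sqrt N)}\EE\big[W_N^\beta(f)\wedge1\big]\longrightarrow0 .
\]
\end{theorem}

\subsubsection{Theorem~\ref{thm:transition} for $\kappa>1$}

We have $|W_N^\beta(\varphi)|\le W_N^\beta(|\varphi|)=\|\varphi\|_{L^1}W_N^\beta(f)$ for some $f\in\cM_1(R\sqrt N)$, where $R$ depends only on $\varphi$. This tends to $0$ in probability by Theorem~\ref{thm:key}.\qed

\subsubsection{Upper bound on the free energy}

Fix $\gep>0$ and let $N\coloneqq\lceil\exp((1+\gep)\sC\beta^{-2/(a+2)})\rceil$. As $\beta\downarrow0$, the pairs $(N,\beta)$ have intensity $(1+\gep)^{a+2}>1$. Let $\ell\coloneqq\lceil\sqrt N\rceil$, tile $\Z^2$ by the squares $B_z\coloneqq\ell z+\{0,\dots,\ell-1\}^2$, and set
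\[
\Theta(u)\coloneqq\sum_{z\in\Z^2}u(B_z)^{1/2}.
\]
Suppose that $f$ is supported in $B_0$. The Cauchy--Schwarz inequality, together with the identity $W=(W\wedge1)(W\vee1)$, gives
\[
\EE\big[u_N(B_z)^{1/2}\big]^2\le\min\Big\{2\,\EE\big[W_N^\beta(f)\wedge1\big],\ \bP_f(S_N\in B_z)\Big\}.
\]
Uniformly in $f$, the first entry tends to $0$ by Theorem~\ref{thm:key}, and the second is at most $C\e^{-c|z|^2}$ by Hoeffding's inequality. By dominated convergence, if $\beta$ is small then $\EE[\Theta(u_N)]\le\e^{-1}$ for all such $f$. By translation invariance, the same holds when $f$ is supported in any one square.

Now start from $f=\delta_0$, and write $u_{kN}=\sum_zu_{kN}(B_z)f_z$, where $f_z$ is a probability on $B_z$. The evolution~\eqref{eq:u} is linear, while $\Theta$ is subadditive and homogeneous of degree $1/2$. Hence
\[
\EE\big[\Theta(u_{(k+1)N})\mid\cF_{kN}\big]\le\e^{-1}\Theta(u_{kN}),
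\]
and so $\EE[(W_{kN}^\beta)^{1/2}]\le\EE[\Theta(u_{kN})]\le\e^{-k}$. Jensen's inequality gives $\EE\log W_{kN}^\beta\le-2k$. Therefore $\tf(\beta)\le-2/N$ for $\beta$ small, which is the upper bound in Theorem~\ref{thm:F} since $\gep$ is arbitrary.\qed

\subsection{The sub-critical regime}

\begin{lemma}\label{lem:cov}
If $(N,\beta)$ has intensity $\kappa<1$, then uniformly in $x,y\in\Zeven$,
\[
0\le\Cov\big(W_N^\beta(x),W_N^\beta(y)\big)\le C\big(1-s_N(x-y)\big)+o(1).
\]
In particular, $\EE[(W_N^\beta)^2]\le C$.
\end{lemma}

\begin{proof}
Let $V\coloneqq\e^{\beta^2h}-1$. As $0\le h\le1$, we have $0\le V\le\e^{\beta^2}\beta^2h$. Integrating over $\omega$, we find that the covariance equals
\[
\bE_{x-y}\Big[\prod_{n=1}^N\big(1+V(S_{2n})\big)\Big]-1=\sum_{j\ge1}\ \sum_{1\le n_1<\dots<n_j\le N}\bE_{x-y}\Big[\prod_{i=1}^jV(S_{2n_i})\Big]\geq0.
\]
Since $\ind_{\{n_j\le N\}}\le\e^{1-n_j/N}$, the Markov property bounds this by $\e\sum_{j\ge1}\e^{j\beta^2}K^j\ind(x-y)$. By Proposition~\ref{prop:K}(ii), $K^j\ind\le C\theta^{j-1}K\ind$. As $\beta\to0$, the sum is at most $CK\ind(x-y)$, and Proposition~\ref{prop:K}(i) concludes the proof.
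\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition} for $\kappa<1$]
We can write $W_N^\beta(\varphi)=\sum_{x\in\Zeven}\varphi_N(x)W_N^\beta(x)$, with $|\varphi_N|\le C/N$ and $\sum_x|\varphi_N(x)|\le C$. Its mean is $\int\varphi$. By Lemma~\ref{lem:cov},
\[
\Var W_N^\beta(\varphi)\le\frac CN\sum_{z\in\Zeven}\big(1-s_N(z)\big)+o(1)\le\frac{C}{\log N}+o(1).\qedhere
\]
\end{proof}

\subsection{Lower bound on the free energy}

Fix $\gep\in(0,1)$ and let $N\coloneqq\lceil\exp((1-\gep)\sC\beta^{-2/(a+2)})\rceil$. Choose $r<1$ so close to $1$ that the pairs $(N,\beta/r)$ have intensity $r^{-2}(1-\gep)^{a+2}<1$. Then $W\coloneqq W_N^{\beta/r}$ satisfies $\EE[W^2]\le C$ by Lemma~\ref{lem:cov}. H\"older's inequality gives
\[
1=\EE[W]^{1+r^2}\le\EE[W^{1-r^2}]\,\EE[W^2]^{r^2}.
\]
Since $W_N^\beta=T_rW$, we deduce from~\eqref{eq:borell} that
\[
\EE\log W_N^\beta\ge\frac{\log\EE[W^{1-r^2}]}{1-r^2}\ge-\frac{r^2}{1-r^2}\log\EE[W^2]\ge-C .
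\]
By~\eqref{eq:F}, $\tf(\beta)\ge-C/N$ for $\beta$ small. As $\gep$ is arbitrary, this is the lower bound in Theorem~\ref{thm:F}.\qed

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

Fix $r,\gamma\in(0,1)$ such that $r^2\gamma^{a+2}\kappa>1$, and set
\[
M\coloneqq N^\gamma,\qquad b\coloneqq r^2\beta^2,\qquad p\coloneqq1+r^2\in(1,2).
\]
The pairs $(M,r\beta)$ still have intensity greater than one.

\subsection{Choice of the seminorm}

Recall that an even function $H$ on $\Z^2$ is \emph{positive definite} if $\sum_{x,y}u(x)u(y)H(x-y)\ge0$ for all finitely supported real $u$. This implies $H\le H(0)$.

\begin{lemma}\label{lem:G}
For $N$ large, there is a positive definite function $G$ on $\Z^2$ such that
\[
b\,g_M\le G\le C\qquad\text{and}\qquad P^2(\e^{bh}G)\ge\e^{1/M}G .
\]
\end{lemma}

\begin{proof}
Let $K=K_{M,r\beta}$. By Proposition~\ref{prop:K}(iii), there is $m\ge1$ with $K^m\delta_0\ge\delta_0$. Let $\chi$ be the multiple of $\sum_{j=0}^{m-1}K^j\delta_0$ with $\chi(0)=1$, and put $G\coloneqq K\chi$. Then $G-\chi$ is a positive multiple of $K^m\delta_0-\delta_0$, so $G\ge\chi$.

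Multiplication by the covariance $h$ preserves positive definiteness, by the Schur product theorem. So does $P^2$, by~\eqref{eq:difference}, and hence so does $K$. Thus $\chi$ and $G$ are positive definite. In particular $\delta_0\le\chi\le\ind$. Applying $K$ and Proposition~\ref{prop:K}(i), we get $b\,g_M\le G\le K\ind\le C$. Finally, by~\eqref{eq:K} and $\chi\le G$,
\[
\e^{1/M}G=P^2(G+bh\chi)\le P^2(\e^{bh}G).\qedhere
\]
\end{proof}

On finitely supported functions, we define a seminorm by
\[
\|u\|^2\coloneqq\sum_{x,y}u(x)u(y)\,G(x-y).
\]
Let $A\ge1$ and $D\coloneqq\{x\in\Z^2:|x|\le A\sqrt N\}$. For $u\ge0$, we have
\begin{equation}\label{eq:compare}
\|u\|\le C\,u(\Z^2)\qquad\text{and}\qquad u(D)\le\frac{CA}{\beta}\sqrt{\frac NM}\;\|u\| .
\end{equation}
The first bound follows from $G\le C$. For the second, \eqref{eq:green} gives $c>0$ such that $g_M(x)\ge1$ for all $x\in\Zeven$ with $|x|\le c\sqrt M$. Partition $D$ into at most $CA^2N/M$ sets $D_i$, each of constant parity and of diameter at most $c\sqrt M$. Then $\|u\|^2\ge b\sum_iu(D_i)^2$, and the bound follows by Cauchy--Schwarz.

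\subsection{A submartingale with exponent smaller than two}

\begin{lemma}\label{lem:growth}
For every starting law $f$ and every $n\ge0$,
\[
\EE\big[\|u_{n+1}\|^p\mid\cF_n\big]\ge\Big(1+\frac1{2M}\Big)\|u_n\|^p .
\]
\end{lemma}

\begin{proof}
We work conditionally on $\cF_n$. Let $v\coloneqq Pu_n$, and let $X$ be the restriction of $\omega(n+1,\cdot)$ to the support of $v$. Then $\|u_{n+1}\|=\Psi(X)$, where $\Psi(\xi)\coloneqq\|v\,\e^{\beta\xi-\beta^2/2}\|$. A seminorm is convex, so Jensen's inequality gives $T_r\Psi(\xi)\ge\|v\,\e^{r\beta\xi-b/2}\|$. By~\eqref{eq:nelson},
\[
\EE\big[\Psi(X)^p\big]^{2/p}\ge\EE\Big[\big\|v\,\e^{r\beta X-b/2}\big\|^2\Big]=\sum_{x,y}v(x)v(y)\,(\e^{bh}G)(x-y)\ge\e^{1/M}\|u_n\|^2 .
\]
The last step uses~\eqref{eq:difference}, Lemma~\ref{lem:G} and $u_n\ge0$. Raise both sides to the power $p/2\ge1/2$.
\end{proof}

\subsection{Conclusion by optional stopping}

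Let $f\in\cM_1(R\sqrt N)$, write $W_n\coloneqq W_n^\beta(f)$, and set
\[
\tau\coloneqq N\wedge\inf\{n\geq 0:W_n>A\}\ge1 .
\]
We first bound the overshoot. Given $\cF_{n-1}$, the ratio $W_n/W_{n-1}$ is a convex combination of the variables $\e^{\beta\omega(n,x)-\beta^2/2}$. Its $q$-th moment is therefore at most $\e^{q^2\beta^2/2}$, for any $q\ge1$. Since $W_\tau\le A\max_{1\le n\le N}W_n/W_{n-1}$, the choice $q\coloneqq\log N\ge p$ gives
\[
\EE[W_\tau^p]^{1/p}\le\EE[W_\tau^q]^{1/q}\le A\big(N\e^{q^2\beta^2/2}\big)^{1/q}=A\,\e^{1+\frac12\beta^2\log N}\le CA .
\]
Summing the inequality of Lemma~\ref{lem:growth} up to time $\tau$ and using the first bound in~\eqref{eq:compare}, we get
\[
\frac1{2M}\sum_{n=0}^{N-1}\EE\big[\|u_n\|^p\ind_{\{\tau>n\}}\big]\le\EE\big[\|u_\tau\|^p\big]\le C\,\EE[W_\tau^p]\le CA^p .
\]
Hence there is a deterministic time $n<N$ such that
\begin{equation}\label{eq:good-time}
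\EE\big[\|u_n\|\ind_{\{\tau>n\}}\big]\le\EE\big[\|u_n\|^p\ind_{\{\tau>n\}}\big]^{1/p}\le CA\Big(\frac MN\Big)^{1/p}.
\end{equation}
Since $(W_k\wedge1)_{k\ge0}$ is a supermartingale,
\begin{align*}
\EE[W_N\wedge1]\le\EE[W_n\wedge1]&\le\PP(\tau\le n)+\bP_f(S_n\notin D)+\EE\big[u_n(D)\ind_{\{\tau>n\}}\big]\\
&\le\frac1A+\frac{1+R^2}{A^2}+\frac{CA^2}{\beta}\Big(\frac MN\Big)^{\frac1p-\frac12}.
\end{align*}
Here we used Doob's inequality for the first term, $\bE_f|S_n|^2\le(1+R^2)N$ for the second, and \eqref{eq:compare} with~\eqref{eq:good-time} for the third. The bound does not depend on $f$. Its last term tends to $0$, because $p<2$, $M/N=N^{\gamma-1}$ and $1/\beta=N^{o(1)}$. Letting $N\to\infty$ and then $A\to\infty$ proves Theorem~\ref{thm:key}.\qed

\section{Second moment estimates: proof of Proposition~\ref{prop:K}}\label{sec:second}

\subsection{The operator on the logarithmic scale}

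Let $\nu$ be the unit mass at $0$ under~\eqref{sum}. Under~\eqref{log}, let $\nu(\mathrm dt)\coloneqq c_at^a\dd t$ on $[0,1]$, where $c_a\coloneqq\frac14(a+2)^2z_a^2=2^{-(a+1)}\sC_a^{a+2}$. For a continuous function $\psi$ on $[0,1]$, define
\[
\cK\psi(s)\coloneqq\int_{[0,1]}(1-s\vee t)\,\psi(t)\,\nu(\mathrm dt).
\]

\begin{lemma}\label{lem:limit}
If $(N,\beta)$ has intensity $\kappa$, then $K(\psi\circ s_N)=\kappa\,(\cK\psi)\circ s_N+o(1)$ uniformly on $\Zeven$.
\end{lemma}

\begin{proof}
We have to estimate $\beta^2\sum_{y\in\Zeven}g_N(x-y)h(y)\psi(s_N(y))$. The terms with $|y|^2>N$ contribute $o(1)$. Under~\eqref{sum}, this holds because $\beta^2g_N\le C$. Under~\eqref{log}, it holds because $\sum g_N\le N$ and $h(y)\le C(\log N)^a/N$ for such $y$.

Give each remaining $y$ the weight $\frac1\pi\beta^2(\log N)\,h(y)$, and let $\nu_N$ be the image of these weights under $s_N$. Then $\nu_N\to\kappa\nu$ weakly on $[0,1]$. Under~\eqref{sum}, this follows from $\beta^2\log N\to\kappa\pi/\Sigma_h$, since $s_N(y)\to0$ for each $y$. Under~\eqref{log}, comparison with an integral gives
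\[
\sum_{y\in\Zeven,\,|y|\le T}h(y)\sim\frac{\pi}{a+1}(\log T)^{a+1},
\]
so that $\nu_N([0,t])\to\kappa c_at^{a+1}/(a+1)$ for $t\in(0,1]$, by~\eqref{eq:intensity}.

The total weight is bounded. By~\eqref{eq:green}, we may thus replace $g_N(x-y)$ by $\frac{\log N}\pi(1-s_N(x-y))$ at a cost $O(1/\log N)$. Next, with $\eta\coloneqq\log4/\log N$, we have
\begin{equation}\label{eq:ultra}
\big|s_N(x-y)-s_N(x)\vee s_N(y)\big|\le\eta+s_N(y)\,\ind_{\{|s_N(y)-s_N(x)|\le\eta\}} .
\end{equation}
Indeed, $|x-y|\le2(|x|\vee|y|)$ always holds. If $|s_N(y)-s_N(x)|>\eta$, then one of $|x|,|y|$ is more than twice the other, so that also $|x-y|\ge\frac12(|x|\vee|y|)$. Otherwise we use $s_N(x-y)\ge0$.

The measures $t\,\nu_N(\mathrm dt)$ converge weakly to $\kappa t\,\nu(\mathrm dt)$, which has no atom. The mass they give to intervals of length $2\eta$ therefore tends to $0$ uniformly. So the weighted sum over $y$ of the right side of~\eqref{eq:ultra} is $o(1)$, uniformly in $x$. We have shown that
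\[
K(\psi\circ s_N)(x)=\int_{[0,1]}\big(1-s_N(x)\vee t\big)\psi(t)\,\nu_N(\mathrm dt)+o(1).
\]
Finally, the functions $s\mapsto\int(1-s\vee t)\psi(t)\nu_N(\mathrm dt)$ are uniformly Lipschitz and converge pointwise to $\kappa\,\cK\psi$. Hence they converge uniformly on $[0,1]$.
\end{proof}

\subsection{The eigenfunction and two test functions}

There is a continuous function $\Phi$ on $[0,1]$ such that
\begin{equation}\label{eq:Phi}
\cK\Phi=\Phi,\qquad\Phi(1)=0,\qquad1-s\le\Phi(s)\le1 .
\end{equation}
Under~\eqref{sum}, take $\Phi(s)\coloneqq1-s$. Under~\eqref{log}, put $w\coloneqq z_as^{(a+2)/2}$ and take
\[
\Phi(s)\coloneqq\Gamma(\alpha+1)\Big(\frac w2\Big)^{-\alpha}J_\alpha(w)=\Gamma(\alpha+1)\sum_{n\ge0}\frac{(-z_a^2/4)^n}{n!\,\Gamma(n+\alpha+1)}\,s^{(a+2)n}.
\]
By the definition of $z_a$, we have $\Phi>0$ on $[0,1)$ and $\Phi(1)=0$. The series shows that $\Phi(0)=1$, $\Phi'(0)=0$ and $\Phi''(s)=-c_as^a\Phi(s)$ on $(0,1]$. Thus $\Phi$ is decreasing and concave, which gives the bounds in~\eqref{eq:Phi}. Integrating twice gives $\Phi(s)=\int_s^1\big(\int_0^v\Phi\dd\nu\big)\dd v=\cK\Phi(s)$.

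\begin{proof}[Proof of Proposition~\ref{prop:K}]
Let $\Phi_N\coloneqq\Phi\circ s_N$ and $C_0\coloneqq\kappa\,\nu([0,1])$. Apply Lemma~\ref{lem:limit} to $\psi=\Phi$ and to $\psi=1$. Uniformly on $\Zeven$, we get
\[
K\Phi_N=\kappa\Phi_N+o(1),\qquad K\ind\le C_0(1-s_N)+o(1)\le C_0\Phi_N+o(1).
\]
This proves~(i).

Suppose that $\kappa<1$, and fix $\gep>0$ with $\theta\coloneqq\kappa+C_0\gep<1$. For $N$ large,
\[
K(\Phi_N+\gep)\le\theta\Phi_N+o(1)\le\theta(\Phi_N+\gep).
\]
Since $\gep\le\Phi_N+\gep\le1+\gep$, iterating gives $K^j\ind\le\gep^{-1}(1+\gep)\theta^j$. This proves~(ii).

Suppose that $\kappa>1$, and fix $\gep\in(0,1)$ with $\theta\coloneqq\kappa-C_0\gep>1$. Let $\psi_N\coloneqq(\Phi_N-\gep)_+$. For $N$ large,
\[
K\psi_N\ge K(\Phi_N-\gep)\ge\theta\Phi_N-o(1)\ge\theta(\Phi_N-\gep).
\]
As $K\psi_N\ge0$, it follows that $K\psi_N\ge\theta\psi_N$. The function $\psi_N$ has finite support because $\Phi(1)=0$, and $K\delta_0=\beta^2g_N$ is positive on $\Zeven$. Hence $K\delta_0\ge c_N\psi_N$ for some $c_N>0$. Therefore $K^{j+1}\delta_0(0)\ge c_N(1-\gep)\theta^j$, which proves~(iii).
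\end{proof}

\end{document}
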